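\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Upper Critical Field of Disordered Superconductors with Arbitrary Singlet
Pairing: Two Limiting Laws and an Exact Criterion for the Slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The orbital upper critical field is analyzed in weak-coupling theory for a general
Fermi surface, pairing kernel and anisotropic scattering by normal impurities. It
is shown that, as disorder drives $T_c\tau$ to zero, one of two laws emerges.
Either the slope $|dH_{c2}/dT|_{T_c}$ vanishes in proportion to $T_c$ and
$H_{c2}(T)$ becomes a parabola, or the slope approaches Gor'kov's value and
$H_{c2}(T)$ becomes the de Gennes--Maki curve. The first law holds for pairing that
breaks the point symmetry. Barring fine tuning, the second holds for all fully
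symmetric pairing. This includes $s_\pm$ states destroyed at a finite impurity
concentration, whose slope stays finite as $T_c\to0$. For a circular Fermi surface,
isotropic scattering and an attractive kernel, the slope grows monotonically with
disorder if and only if the gap of the clean system obeys
$1-\av{\Delta}^2/\av{\Delta^2}\le\pi^2/[42\zeta(3)-2\pi^2]\approx0.321$, whether or
not it has nodes.
\end{abstract}
\pacs{74.20.Fg, 74.20.De, 74.25.Op, 74.62.En}
\maketitle

The type of Cooper pairing is among the first things one needs to know about a
superconductor, and controlled disorder is one of the simplest probes of it.
Posazhennikova and Sadovskii \cite{PS} proposed to follow the slope
$S=|dH_{c2}/dT|_{T_c}$. For a circular Fermi surface and isotropic scattering they
found that $S$ falls to zero when $\Delta\propto\cos2\phi$, but rises towards the
dirty-limit value of Gor'kov \cite{G} when $\Delta\propto|\cos2\phi|$.

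The Ginzburg--Landau coefficients for any separable interaction and isotropic
scattering were obtained in Ref.~\cite{PP}. Anisotropic scattering was shown to
allow an initial growth of the $d$-wave slope \cite{PS2}. Two-band models were
treated with Usadel equations \cite{Gu} and to first order in disorder \cite{MS}.
Kogan \cite{K} applied the law $S\propto T_c$, known for gapless superconductors
\cite{AG}, to $s_\pm$ pairing with $\av{\Delta}\approx0$. More recently it was
concluded from numerical study of separable models that a falling slope signals
nodes, that the $d$-wave slope turns upwards near the critical disorder \cite{KP},
and that a rising slope speaks against $s_\pm$ pairing \cite{PKKT}.

Each of these results refers to a special form of the pairing and scattering
kernels, so they leave open what the slope actually tests. Our purpose is to answer
this without such an ansatz. We find the limit of $S$, and of the whole curve
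$H_{c2}(T)$, at the disordered end of the superconducting region [Eqs.~(\ref{lawA}),
(\ref{lawB}) and (\ref{curveB})]. The limit is decided by symmetry, and not by nodes
or sign changes. For the geometry of Ref.~\cite{PS} we also find the exact condition
(\ref{star}) for $S$ to grow at every degree of disorder.

Consider a two- or three-dimensional metal with an inversion-symmetric Fermi
surface, possibly with several sheets. Let $\av{\dots}$ be the normalized average
over it, weighted with the density of states, and let $(f,g)=\av{f^*g}$. For
functions of position the scalar product includes the integral over ${\bf r}$. The
velocity ${\bf v}(k)$ is bounded, and for each ${\bf q}\ne0$ the product
${\bf q}\cdot{\bf v}$ vanishes only on a set of zero measure. We write $P$ for the
projector on functions constant in $k$, and $\perp$ for the subspace of zero average.

The dimensionless singlet pairing kernel $V(k,k')$ is real, symmetric, bounded and
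even in each argument. Positive eigenvalues mean attraction. We assume there is at
least one, and allow any repulsive ones. Impurities enter through
\begin{equation}
(\Gamma f)(k)=\gamma\,\av{w(k,k')[f(k)-f(k')]}_{k'} ,
\end{equation}
where $\gamma=1/2\tau$ is proportional to their concentration,
$w(k,k')=w(k',k)=w(-k,-k')$ and $0<w_-\le w\le w_+$. Thus $\Gamma$ annihilates
constants, and $\gamma w_-\le\Gamma_\perp\le\gamma w_+$. Isotropic scattering is
$w=1$.

The linearized Eilenberger equations \cite{E} read
$(\omega_n+\Gamma+iW)f_n=\Delta$ and $\Delta=V\sum_{n\ge0}p_nf_n$. Here
$\omega_n=(2n+1)\pi T$, the weights $p_n=2\pi Te^{-\omega_n/\omega_c}$ contain the
cutoff, $W={\bf v}\cdot{\bf\Pi}/2$, and
${\bf\Pi}=-i\nabla+2\pi{\bf A}/\Phi_0$, with $\Phi_0$ the flux quantum. Put
$R_n=(\omega_n+\Gamma)^{-1}$ and eliminate the part of $f_n$ that is odd in $k$.
The even part, again called $f_n$, makes stationary the form
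\begin{equation}
{\cal F}=\sum_np_n\bigl[(f_n,(\omega_n+\Gamma)f_n)+(Wf_n,R_nWf_n)\bigr]-(F,VF),
\qquad F=\sum_np_nf_n. \label{F}
\end{equation}
The normal state is unstable when ${\cal F}$ takes negative values, and
$H_{c2}(T)$ is the supremum of such fields.

We begin with the transition temperature. Without the gradient term, the minimum of
(\ref{F}) at given $F$ is $(F,QF)$, where $Q=K^{-1}-V$, $K=k_T(\Gamma)$ and
\begin{equation}
k_T(x)=\sum_n\frac{p_n}{\omega_n+x}
=\int_0^\infty\frac{\pi T\,e^{-xt}\,dt}{\sinh\pi T(t+1/\omega_c)} . \label{k}
\end{equation}
The Cooper logarithm is $\ell(T)=k_T(0)=\ln\coth(\pi T/2\omega_c)$. The integral
shows that $k_T(x)$ decreases in $T$ and $x$. For $x>0$ it is smooth in $x$ and
$T^2$, with strictly negative derivatives down to $T=0$, and
\begin{equation}
k_T(x)\le\ln(1+\omega_c/x),\qquad |\partial_Tk_T(x)|\le{\rm const}/x. \label{kb}
\end{equation}
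Separating the constant part of $F$, we have
\begin{equation}
Q(\gamma,T)=\begin{pmatrix}1/\ell-\lambda_0&-b^{\rm T}\\-b&E\end{pmatrix},
\qquad E(\gamma,T)=K_\perp^{-1}-V_\perp , \label{Q}
\end{equation}
where $\lambda_0=(1,V1)$ and $b=V1-\lambda_0$. Both $Q$ and $E$ increase with
$\gamma$ and $T$. Since $V$ is compact, their spectra below those of $K^{-1}$ and
$K_\perp^{-1}$ are discrete. The lowest eigenvalue $\mu$ of $Q$ vanishes at $T_c$.

Let $\gamma_c\le\infty$ be the smallest $\gamma$ with $Q(\gamma,0)\ge0$, so that
$T_c>0$ exactly for $\gamma<\gamma_c$. Let $\gamma_1$ be the smallest $\gamma$ with
$E(\gamma,0)\ge0$. It is finite by (\ref{kb}), and $\gamma_1\le\gamma_c$. There are
two cases:
\[
{\rm (A)}\quad\gamma_c=\gamma_1;\qquad\qquad{\rm (B)}\quad\gamma_c>\gamma_1 .
\]
In both, $T_c/\gamma\to0$ as $\gamma\to\gamma_c$. This is the limit we shall study,
with the Fermi surface, $V$, $w$ and $\omega_c$ fixed.

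The two cases are distinguished by symmetry. In case (B), $E>0$ near $\gamma_c$.
The zero mode of $Q$ is then nondegenerate and has nonzero average, so it is
invariant under the point group. Hence pairing that ends in any other
representation, such as $d$-wave, belongs to (A). In case (A), the zero mode
$\eta_c$ of $E(\gamma_1,0)$ must also be a zero mode of $Q(\gamma_1,0)\ge0$, which
requires $(b,\eta_c)=0$. For a fully symmetric $\eta_c$ this is an accident, removed
by an arbitrarily small symmetric change of $b$. So, apart from fine tuning, fully
symmetric pairing belongs to (B).

Next we need the Ginzburg--Landau expansion with a bound on the remainder, because
it is not uniform as $T_c\to0$. Put $h=2\pi H/\Phi_0$. For a positive tensor $C$,
the spectrum of ${\cal C}=C_{ij}\Pi_i\Pi_j$ starts at the Landau level $C_Hh$. Here
$C_H=(\det C)^{1/2}$ in two dimensions, and
$C_H=(\det C\;{\bf n}\cdot C^{-1}{\bf n})^{1/2}$ in three, with ${\bf n}={\bf H}/H$.
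If ${\cal C}\ge c\,\Pi^2$, then
\begin{equation}
\|\Pi_i\Pi_j\chi\|\le{\rm const}\;\|{\cal C}\chi\|/c , \label{ell}
\end{equation}
with a constant depending only on $|C|/c$. Indeed, the commutators
$[\Pi_i,\Pi_j]$ are numbers of modulus at most $h$, so that
\[
\sum_{ij}\|\Pi_i\Pi_j\chi\|^2\le\frac1c\sum_j(\Pi_j\chi,{\cal C}\Pi_j\chi)
\le\frac1c\|\Pi^2\chi\|\,\|{\cal C}\chi\|+{\rm const}\;h\|\Pi\chi\|^2 ,
\]
and $h\|\Pi\chi\|^2\le\|{\cal C}\chi\|^2/c^2$ because $\Pi^2\ge h$. We shall also use,
for any positive operator $R$ and any trial function $\bar f$,
\begin{equation}
(Wf,RWf)\ge2\,{\rm Re}(Wf,RW\bar f)-(W\bar f,RW\bar f). \label{dual}
\end{equation}

Suppose that $\mu$ is simple, with real normalized eigenfunction $\eta$, and that
the rest of the spectrum of $Q$ lies above $\delta>0$. Define $\Delta=K^{-1}\eta$ and
\begin{equation}
A=T\partial_T\mu=-T(\Delta,\partial_TK\,\Delta),\qquad
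C_{ij}=\frac14\sum_np_n(v_iR_n\Delta,R_nv_jR_n\Delta). \label{AC}
\end{equation}
Write $f_n=\psi({\bf r})R_n\Delta+g_n$ with $\psi=\av{\eta F}$, so that
$G=\sum p_ng_n$ is orthogonal to $\eta$. The non-gradient part of (\ref{F}) becomes
$\mu\|\psi\|^2+N-(G,VG)$, where $N=\sum p_n(g_n,(\omega_n+\Gamma)g_n)$. The difference
$N-(G,VG)$ is at least $\delta\|G\|^2$ and at least $N-\|V\|\,\|G\|^2$. It is
therefore at least $\delta'N$, with $\delta'=\delta/(\delta+\|V\|)$.

The choice $g_n=0$ shows that the normal state is unstable if $\mu+C_Hh<0$. For the
converse, take any field not smaller than $H$, and use (\ref{dual}) with
$\bar f_n=\chi R_n\Delta$ and $\chi=C_Hh\,{\cal C}^{-1}\psi$. The gradient part is then
at least
\[
C_Hh\|\psi\|^2+2\,{\rm Re}\sum_np_n(g_n,Y_n),\qquad Y_n=WR_nW\bar f_n .
\]
Since $W\bar f_n$ is odd in $k$, Eq.~(\ref{ell}) gives $\|Y_n\|\le Mh\|\psi\|$, where
$M={\rm const}\cdot\max_n\|R_n\Delta\|/(\omega_n+\gamma w_-)$. Completing the square
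with $N\ge\sum p_n\omega_n\|g_n\|^2$, we find, in all these fields,
\begin{equation}
{\cal F}\ge\bigl(\mu+C_Hh-M^2\ell h^2/\delta'\bigr)\|\psi\|^2 . \label{rem}
\end{equation}
Letting $T\to T_c$ in the two bounds gives the slope
\begin{equation}
S=\frac{\Phi_0}{2\pi T_c}\,\frac{A}{C_H}, \label{S}
\end{equation}
in which the normalization of $\Delta$ drops out. We now take the two cases in turn.

(A) {\it Pairing that breaks the point symmetry.} Let $\eta_c$ be nondegenerate for
the moment, and put $\xi=\gamma_c-\gamma$. Write $Q=\tilde Q+B$, where
\[
\tilde Q=Q(\gamma_c,0)+P/\ell,\qquad
B=K_\perp^{-1}(\gamma,T)-K_\perp^{-1}(\gamma_c,0)=O(\xi+T^2).
\]
For $\ell\ge1$ we have $\tilde Q\ge[Q(\gamma_c,0)+P]/\ell$. So $\eta_c$ is the only
zero mode of $\tilde Q$, and the gap above it is at least ${\rm const}/\ell$. For
$T^2$ of order $\xi$ this gap is much larger than $\|B\|$, and perturbation theory
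gives
\begin{equation}
\mu=-\mu_1\xi+\mu_2T^2+O(\ell\xi^2),\qquad\eta=\eta_c+O(\ell\xi),\qquad
\delta'\ge{\rm const}/\ell .
\end{equation}
The constants $\mu_1$ and $\mu_2$ are positive by (\ref{k}). Thus
$T_c^2\simeq\mu_1\xi/\mu_2$.

The average $\av{\Delta}=\av{\eta}/\ell$ is $O(T^2)$, so the singular part
$\av{\Delta}/\omega_n$ of $R_n\Delta$ tends to zero uniformly in $n$. Consequently
$M$ stays bounded and $A\simeq2\mu_2T^2$. The Riemann sum for $C$ in (\ref{AC}) tends
to a finite positive tensor $C^c$. For $h=O(T_c^2)$ the remainder in (\ref{rem}) is
$O(\ell^2T_c^4)$, which is negligible. Hence, as $\gamma\to\gamma_c$ at any fixed
$T/T_c\in(0,1)$,
\begin{equation}
\frac{S}{T_c}\to\frac{\Phi_0\mu_2}{\pi C^c_H},\qquad
\frac{H_{c2}(T)}{ST_c}\to\frac12\Bigl(1-\frac{T^2}{T_c^2}\Bigr). \label{lawA}
\end{equation}

The same holds if the zero modes form a multidimensional irreducible
representation. By Schur's lemma $\mu$ keeps its degeneracy near $\gamma_c$. Now
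$\psi$ is a vector, ${\cal C}$ is a matrix operator, and $C_Hh$ denotes the bottom of
its spectrum, which is linear in $h$ by scaling. The argument is unchanged provided
${\cal C}\ge c\,\Pi^2$ for the limiting coefficients.

To check this, note that the symbol of ${\cal C}$ is positive definite for
${\bf q}\ne0$. Localization in cells of size $h^{-1/2}$ then gives G\aa rding's
inequality ${\cal C}\ge c_1\Pi^2-c_2h$, so it suffices to show that $C_H>0$.
Represent the transverse components of ${\bf\Pi}$ by the coordinate and momentum of
an oscillator, and the longitudinal one by a number. If $C_H$ were zero, a minimizing
sequence would have bounded $\Pi^2$. A subsequence would converge to some $\psi\ne0$
with $({\bf v}\cdot{\bf\Pi})\sum_j\psi_j(\omega+\Gamma)^{-1}\Delta_j=0$ for almost all
$k$ and $\omega$. This is impossible, since the $\Delta_j$ are linearly independent
and ${\bf v}\cdot{\bf\Pi}$ has no normalizable eigenfunctions unless
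${\bf v}\parallel{\bf H}$. Only an accidental degeneracy exactly at $\gamma_c$ is
left out of (\ref{lawA}).

(B) {\it Fully symmetric pairing.} Near $\gamma_c$ we now have $E\ge{\rm const}>0$ at
all temperatures, and (\ref{Q}) reduces the equation for $T_c$ to
\begin{equation}
1/\ell(T_c)=\lambda(\gamma,T_c),\qquad\lambda=\lambda_0+(b,E^{-1}b). \label{lam}
\end{equation}
Up to a factor, the order parameter is
\begin{equation}
\Delta=1+\ell\,d,\qquad d=K_\perp^{-1}E^{-1}b=b+V_\perp E^{-1}b, \label{gap}
\end{equation}
where $d$ has zero average and uniformly bounded norm. By (\ref{kb}),
$\partial_T\lambda=(d,\partial_TK\,d)=O(1/\gamma)$.

As $\gamma$ grows, $\lambda(\gamma,0)$ decreases to $\lambda_0$. So $\gamma_c$ is
finite exactly when $\lambda_0<0$, as is known for two bands \cite{Ef}. In that case
$b\ne0$, the function $\lambda(\gamma,0)$ has a simple zero at $\gamma_c$, and
$\ln(\omega_c/T_c)\simeq{\rm const}/(\gamma_c-\gamma)$. By (\ref{gap}) the gap then
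changes sign, and $\av{\Delta}^2/\av{\Delta^2}\to0$. One might expect the $d$-wave
law (\ref{lawA}) here, but it does not hold.

Let $D_{ij}=(v_i,(2\Gamma)^{-1}v_j)$ be the normal-state diffusion tensor. Its
eigenvalues are of order $1/\gamma$. Define $\varepsilon_0(T)$, $H_G$ and $S_G$ by
\begin{equation}
k_T(\varepsilon_0)=\ell(T_c),\qquad H_G(T)=\frac{\Phi_0\varepsilon_0}{\pi D_H},\qquad
S_G=\frac{\Phi_0}{\pi D_H}\,\frac{|\ell'(T_c)|}{\sum_np_n\omega_n^{-2}} . \label{dGM}
\end{equation}
These are the de Gennes--Maki curve \cite{dG} and Gor'kov's slope, written with our
cutoff. For $T_c\ll\omega_c$ they take the familiar form
\[
\ln\frac{T_c}{T}=\Psi\Bigl(\frac12+\frac{\varepsilon_0}{2\pi T}\Bigr)
-\Psi\Bigl(\frac12\Bigr),\qquad S_G=\frac{4\Phi_0}{\pi^2D_H},
\]
where $\Psi$ is the digamma function. From here on $\ell=\ell(T_c)$ and
$\nu=(T_c/\gamma)^{1/2}$. Note that $\ell^2\nu\to0$ whether $\gamma_c$ is finite or
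infinite.

Substitute $R_n\Delta=1/\omega_n+\ell R_nd$ in (\ref{AC}). By (\ref{kb}),
$A=T_c|\ell'|+O(\ell^2\nu^2)$. On odd functions
\begin{equation}
\frac{\gamma w_-}{\omega_n+\gamma w_-}\,\Gamma^{-1}\le R_n\le\Gamma^{-1}. \label{R}
\end{equation}
So the part of $C$ that does not contain $d$ equals
$\frac12D\sum p_n\omega_n^{-2}+O(\ell/\gamma^2)$. Its first term is of order
$1/\gamma T_c$, while the parts containing $d$ are $O(\ell^2/\gamma^2)$. Therefore
\begin{equation}
S=S_G\bigl[1+O(\ell^2T_c/\gamma)\bigr]. \label{lawB}
\end{equation}
The constant part of the gap is small only as $1/\ell$, and the diffusion pole
amplifies it by a power of $\gamma/T_c$.

To obtain the whole curve, put ${\cal D}=\frac12D_{ij}\Pi_i\Pi_j$, whose spectrum
starts at $\varepsilon=D_Hh/2$, and let $\varepsilon=O(T_c)$. Split $f_n=u_n+g_n$ with
$u_n=\av{f_n}$. In any field not smaller than $H$, apply (\ref{dual}) with
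$R=\Gamma^{-1}$ and $\bar f=\varepsilon{\cal D}^{-1}u_n$. Together with (\ref{ell})
this gives
\[
(Wf_n,\Gamma^{-1}Wf_n)\ge\varepsilon\|u_n\|^2-2c_3\varepsilon\|u_n\|\,\|g_n\| ,
\]
where $c_3$ does not depend on $\gamma$. Conversely, take $f_n$ with a common
envelope at the bottom of the spectrum of ${\cal D}$ in the field $H$. The same
quantity is then at most $\varepsilon(\|u_n\|+c_4\|g_n\|)^2$.

Now use $2\|u\|\,\|g\|\le\nu\|u\|^2+\|g\|^2/\nu$ and $\varepsilon/\nu=O(\nu\gamma)$.
The prefactor in (\ref{R}) changes $\varepsilon$ only by $O(\nu^2\omega_n)$. In both
directions, therefore, the square bracket in (\ref{F}) may be replaced by
\[
\kappa\bigl[(\omega_n+\varepsilon)\|u_n\|^2+(g_n,(\omega_n+\Gamma)g_n)\bigr],
\qquad\kappa=1+O(\nu).
\]
Minimizing as in zero field, we find that the resulting form is nonnegative if and
only if
\[
\kappa/k_T(\varepsilon)\ge\lambda_0+\bigl(b,(\kappa K_\perp^{-1}-V_\perp)^{-1}b\bigr).
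\]
Since $K_\perp^{-1}=E+V_\perp\le{\rm const}\cdot E$, the right side is
$\lambda(\gamma,T)+O(\nu)$. By (\ref{lam}) and the bound on $\partial_T\lambda$, this
equals $1/\ell+O(\nu)$ for $T\le T_c$. The boundary of stability thus lies at
$k_T(\varepsilon)=\ell+O(\ell^2\nu)$.

Finally, $\varepsilon_0=O(T_c)$ by (\ref{kb}). In this range
$|\partial_\varepsilon k_T|\ge{\rm const}/T_c$, as the terms with $\omega_n\le\pi T_c$
already show. Hence, uniformly for $0<T\le T_c$,
\begin{equation}
H_{c2}(T)=H_G(T)+S_GT_c\;O\bigl(\ell^2\sqrt{T_c/\gamma}\bigr). \label{curveB}
\end{equation}

As an example, take $w=1$ and two bands with equal densities of states, labelled by
$m=\pm1$. Let $V=\lambda_0+b_0(m+m')+\lambda_1mm'$ with $\lambda_0<0<\lambda_1$. This
$s_\pm$ state is always destroyed at a finite $\gamma_c$. For $b_0=0$ its slope tends
to zero, as in Ref.~\cite{K}. For every $b_0\ne0$ it tends to the nonzero value
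$4\Phi_0/\pi^2D_H(\gamma_c)$.

We turn to intermediate disorder. Here we set $w=1$ and, as in
Refs.~\cite{PS,PP,KP}, treat $\omega_c$ as large compared with $T$ and $\gamma$. Put
\[
\rho=\frac{\gamma}{2\pi T_c},\quad z=\rho+\frac12,\quad s=\frac1{2z},\quad
\zeta_j=\sum_y\frac1{(y+\rho)^j},\quad\sigma=\sum_y\frac1{y^2(y+\rho)},
\]
where $y=\frac12,\frac32,\dots$, and let a prime denote $\partial/\partial\rho$. Then
$K=\ell-U(1-P)$, with $U=\Psi(z)-\Psi(\frac12)$ and $U'=\zeta_2$. Normalize
$\av{\Delta^2}=1$ and set $\alpha=1-\av{\Delta}^2$. For a circular Fermi surface and a
kernel with fourfold symmetry, Eqs.~(\ref{AC}) and (\ref{S}) give (cf.\
Ref.~\cite{PP})
\begin{equation}
S=\frac{16\pi\Phi_0T_c}{v_F^2}\,\frac AX,\qquad A=1-\alpha+\alpha a,\qquad
X=(1-\alpha)\sigma+\alpha\zeta_3, \label{SX}
\end{equation}
where $a=1-\rho\zeta_2$.

We need a few inequalities. First, $z\zeta_2=\int_0^\infty e^{-x}j(2sx)\,dx$, where
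$j(t)=t/(1-e^{-t})$ is convex and exceeds 1. So $z\zeta_2$ is convex in $s$, and
\begin{equation}
1<z\zeta_2\le1+(\pi^2/4-1)s . \label{i1}
\end{equation}
Second, integration by parts gives
\[
a=\int_0^\infty e^{-zt}\,tJ(t)\,dt,\qquad
J(t)=\frac{\frac12\coth(t/2)-1/t}{1-e^{-t}}>0 .
\]
With $u=e^t-1$, the derivative $dJ/dt$ has the sign of
\[
u^2+tu-\tfrac32t^2u-2t^2
=\sum_{n\ge5}\bigl[2^n-2+n-\tfrac32n(n-1)\bigr]\frac{t^n}{n!}>0 .
\]
The substitution $t=x/z$ now shows that $z^2a$ and $z^3|a'|$ decrease. Hence
\begin{equation}
a\le s^2,\qquad 2a<z|a'|\le(\pi^2/4)s^2 . \label{i2}
\end{equation}

(A) {\it Pairing that breaks the point symmetry.} In such a channel $K$ is a number,
so $\Delta$ does not depend on $\gamma$. For any Fermi surface and any $V$ we get
$S\propto e^{-U}a/\zeta_3$, as long as this channel is the leading one. By
(\ref{i1}) and (\ref{i2}),
\begin{equation}
z\,\frac{d\ln S}{d\rho}=-z\zeta_2-\frac{z|a'|}a+\frac{3z\zeta_4}{\zeta_3}<-1-2+3=0 .
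\end{equation}
Here and below $d\ln\gamma/d\ln\rho=A>0$. So the slope decreases strictly all the way
to $\gamma_c$. The upturn found in Ref.~\cite{KP} originates in Eq.~(10) of that
preprint, where $A$ appears as $1+\alpha\zeta_2$. The temperature derivative of the
gap equation gives $1-\alpha\rho\zeta_2$ instead.

(B) {\it Fully symmetric pairing.} Keep the geometry of (\ref{SX}). Let $V$ have no
negative eigenvalues; it need not be separable. Let the clean gap be nondegenerate,
with $\alpha=\alpha_0<1$. The gap equation is equivalent to
\[
\ell(T_c)=\min_\Delta\bigl[(\Delta,V^{-1}\Delta)+U\alpha(\Delta)\bigr],
\]
where $\Delta$ is normalized and lies in the range of $V^{1/2}$. Apart from a
constant, disorder adds the negative rank-one term $-UP$. The minimizer therefore
stays nondegenerate and is smooth in $U$. The minimum is concave in $U$, with
derivative $\alpha$. Thus $\alpha$ never increases with disorder, and
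$d\ln T_c/d\rho=-\alpha\zeta_2$. From (\ref{SX}),
\begin{equation}
\frac{d\ln S}{d\rho}=L+\frac{a\sigma-\zeta_3}{AX}\,\frac{d\alpha}{d\rho},\qquad
L=\frac{|X'|}X-\alpha\zeta_2-\frac{\alpha|a'|}A . \label{L}
\end{equation}
Since $y/(y+\rho)\ge s$, we have $\zeta_3\ge s^2\sigma\ge a\sigma$. So the term with
$d\alpha/d\rho$ is nonnegative, and it vanishes at $\rho=0$.

At $\rho=0$ the sums $\zeta_3$ and $\zeta_4$ equal $Z_3=7\zeta(3)$ and $Z_4=\pi^4/6$.
There $L=(1+2\alpha)Z_4/Z_3-\pi^2\alpha$, which is negative exactly when $\alpha$
exceeds $\alpha_*=\pi^2/[42\zeta(3)-2\pi^2]$. It remains to show that $L>0$ for all
$\rho>0$ when $0<\alpha\le\alpha_*$; the case $\alpha=0$ is obvious.

Because $\alpha_*<1/3$, Eq.~(\ref{i1}) gives $A=1-\alpha(1-s)z\zeta_2\ge s$. Then
(\ref{i1}) and (\ref{i2}) yield
\begin{equation}
zL\ge z|X'|/X-\alpha(1+\beta s),\qquad\beta=\pi^2/2-1 . \label{zL}
\end{equation}
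For $s\le1/3$ the subtracted term is below $7/9$. Cauchy's inequality
$\sigma^2\le(\pi^2/2)|\sigma'|$ and $\sigma\ge4/z$ give $z|\sigma'|/\sigma\ge8/\pi^2$.
The bounds $3\zeta_4\ge z^{-3}$ and $\zeta_3\le z^{-3}+z^{-2}/2$ give
$z|\zeta_3'|/\zeta_3\ge6/7$. Both numbers exceed $7/9$, so $L>0$ in this range.

For $1/3\le s<1$ we use $|X'|\ge Z_4[(1-\alpha)s^2+3\alpha s^4]$. Convexity in
$1/y\in(0,2]$ gives $(1+\rho/y)^{-j}\le1-(1-s^j)/2y$, whence
\[
X\le\tfrac12Z_4\,[x_0+(1-\alpha)s+\alpha s^3],\qquad x_0=2Z_3/Z_4-1=0.03658\ldots
\]
By (\ref{zL}) it is enough that
\[
{\cal P}=(1-\alpha)s+3\alpha s^3-\alpha(1+\beta s)[x_0+(1-\alpha)s+\alpha s^3]
\]
be positive. We have
$\partial_\alpha({\cal P}/\alpha)=-s/\alpha^2+(1+\beta s)(s-s^3)<0$, so only
$\alpha=\alpha_*$ needs checking. There ${\cal P}$ vanishes at $s=1$, by the
definition of $\alpha_*$. With coefficients rounded to four decimals,
\[
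{\cal P}=(1-s)\,(-0.0117+0.4031s-0.4545s^2+0.4054s^3).
\]
The second factor exceeds $-0.02+s(0.40-0.46s+0.40s^2)\ge-0.02+0.26s$, which is
positive for $s\ge1/3$.

We conclude that {\it the slope increases strictly with disorder at all $\gamma$ if
and only if the gap of the clean system satisfies}
\begin{equation}
1-\frac{\av{\Delta}^2}{\av{\Delta^2}}\le\frac{\pi^2}{42\zeta(3)-2\pi^2}=0.32099\ldots
\label{star}
\end{equation}
For $\alpha_*<\alpha_0<1$ the slope falls at first but eventually grows without
bound. Indeed, $A\ge1-\alpha_0$, $X\le\pi^2/2\rho$ and
$T_c\ge T_c(0)e^{-\alpha_0U}$, so that $S\ge{\rm const}\cdot\rho^{1-\alpha_0}$ at
large $\rho$.

Nodes play no role in (\ref{star}). The gap $|\cos2\phi|$ of Ref.~\cite{PS} has
$\alpha_0\approx0.19$. The gap $|\cos2\phi|-0.1$ changes sign eight times, but has
$\alpha_0\approx0.25$, so its slope always rises. The nodeless gap $\cos^42\phi+0.1$
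has $\alpha_0\approx0.37$, so its slope initially falls. In the family of gaps studied
in Ref.~\cite{KP}, nodes appear at $\alpha_0=1/3$, which happens to lie close to
$\alpha_*$.

Thus the initial trend of the slope does not by itself establish nodes or a sign
change. A test that does not depend on the kernels is the ratio $S/S_G$, in which
$S_G$ follows from the residual conductivity and the density of states. At the
disordered end of the superconducting region this ratio tends to 0 in case (A) and
to 1 in case (B).

The test has limitations. It refers to the pairing state that survives longest,
which may differ from the clean one. By (\ref{SX}), the Gor'kov regime requires
$\pi^2(1-\alpha)\rho\gg1$, so it is very narrow when the isotropic admixture is weak,
as for $d$-wave pairing in a slightly orthorhombic crystal. The number in
(\ref{star}) is derived only for the stated geometry and isotropic scattering.
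Finally, all our results belong to quasiclassical weak-coupling mean-field theory.
Paramagnetic limiting, retardation, localization and the inhomogeneity expected very
close to $\gamma_c$ are not included.

\end{document}
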